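# Nearly Minimax-Optimal Learning Dynamics for Extensive-Form Correlated Equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anagnostides, Farina, Kroer, Celli and Sandholm gave uncoupled dynamics that approach an extensive-form correlated equilibrium (EFCE) at rate $T^{-3/4}$, and later work reached $\log T/T$. Both rates hide large polynomials in the size of the game. We give dynamics whose trigger regret is $\widetilde O(\sqrt n\log|\Pi|)$ at all times. Here $n$ is the number of players, $|\Pi|$ is the player's number of pure strategies, and the suppressed factors are polylogarithmic in $n$ and in the number $m$ of sequences per player. The bound depends on neither the horizon nor the depth of the tree. We also prove nearly matching lower bounds for deterministic dynamics. In particular, the best possible rate for the correlated distribution of play is $\widetilde\Theta(\sqrt n\,m/T)$ once $n\ge C\log^2m$. The main technical step is a perturbation bound, valid for complex weights, for fixed points of trigger deviations.

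## 1 Introduction

In a general-sum game, players who minimize regret independently approach a correlated notion of equilibrium. For extensive-form games, a central such notion is the *extensive-form correlated equilibrium* (EFCE) of von Stengel and Forges [21], in which a mediator reveals each recommendation only when the corresponding decision is reached. Convergence to EFCE is governed by *trigger regret* [5, 8].

Farina et al. [8] obtained trigger regret $O(\sqrt T)$ after $T$ rounds. The main theorem of Anagnostides, Farina, Kroer, Celli and Sandholm [2] lowers this to $O(T^{1/4})$ in self-play, and Anagnostides, Farina and Sandholm [3] reached $O(\log T)$. These bounds suppress polynomials in the size of the game. Most recently, Pollatos and Marchesi [17] proved a bound of $O(n^2m^4\log T)$ for $n$ players with $m$ sequences each, which covers all linear deviations.

Far smaller bounds are known for external regret, which yields only normal-form coarse correlated equilibria. There, Ha and Luo [13] achieve $O(\sqrt n\log|\Pi|)$, where $|\Pi|$ is the largest number of pure strategies of a player. The quantity $\log|\Pi|$ is at most $m$ and can be exponentially smaller. This suggests a question.

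> *Can EFCE be learned as fast as coarse correlated equilibria, and what is the best possible rate?*

We answer both parts up to logarithmic factors in $n$ and $m$.

### 1.1 Contributions

Let $\Pi_i$ be the set of deterministic sequence-form strategies of player $i$, and put $\kappa_i:=\log(m|\Pi_i|)$.

**Theorem 1.1.** *Consider an $n$-player perfect-recall game with payoffs in $[-1,1]$ and at most $m\ge2$ sequences per player. There are deterministic uncoupled no-regret dynamics under which every player $i$ has, at every time $T$, trigger regret*
$$\operatorname{Reg}_i^T=O\big(\sqrt n\;\kappa_i\,\log m\,\log(nm)\big).$$
*The implied constant is universal. Hence the correlated distribution of play is an $\widetilde O(\sqrt n\max_i\kappa_i/T)$-approximate EFCE.*

For a run of at most $T$ rounds, each round costs a player $O(m^2\log T+m^3)$ real operations. The same regret bound holds for extensive-form *coarse* correlated equilibria (EFCCE).

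Let $\mathcal R(n,m)$ be the best bound on trigger regret that deterministic dynamics can guarantee for all such games, all players and all times.

**Theorem 1.2.** *For a universal constant $C$, all $m\ge4$ and all $n\ge C\log^2m$,*
$$\Omega\big(\sqrt n\,m/\log^2(nm)\big)\le\mathcal R(n,m)\le O\big(\sqrt n\,m\log^2(nm)\big).$$

The linear dependence on $\kappa_i$ is nearly optimal even with two players (Theorem 5.2).

Theorem 1.1 rests on three components.

- **An algorithm with many learning rates.** We run optimistic exponential weights over trigger deviations at geometrically spaced rates. A trigger with little weight then moves slowly.
- **Depth-free stability.** The resulting fixed point remains bounded under complex perturbations of the regrets, with a loss of only $\log m$ (Theorem 4.3 and Proposition 4.4).
- **Damping of the path length.** Every trigger has its own budget for movement, so our bound on the total movement is a large polynomial. Analyticity makes this quantity enter the regret with a coefficient $4^{-h}$, at the price of a factor $h$ in the learning rate (Theorem 3.2). We take $h=O(\log(nm))$.

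### 1.2 Further Related Work

Our algorithm uses the fixed-point reduction of Gordon, Greenwald and Marks [11]. Exponential weights over trigger deviations appear in Bai et al. [4], and mixtures of learning rates in Koolen and van Erven [14]. Slowing down a learner whose regret is very negative is the principle of cautious optimism [19]. Combining a potential that is bounded below with a multiplicative optimistic correction is due to Soleymani and Piliouras [18], who obtained external regret $O(\sqrt n\log d)$ with $d$ actions. Mai [15] obtained constant swap regret in normal-form games. That bound is polynomial in the number of pure strategies, so it can be exponential in $m$.

Higher-order differences were brought to this area by Daskalakis, Fishelson and Golowich [7], and sharpened by Ha [12]. Anagnostides et al. [1] applied them to internal regret. From [1] we borrow the observation that a deviation's instantaneous regret scales with the probability of its trigger. Bounding finite differences by making the step size complex is a device of Gelfreich and Vieiro [10].

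Our lower bounds are resisting-oracle arguments in the tradition of Nemirovski and Yudin [16]. For $d\times d$ matrix games, Tsuchiya [20] showed that the minimax regret of deterministic dynamics is $\Theta(\min\{T,\log d\})$.

## 2 Preliminaries

**Conventions.** The notation $O(\cdot)$ hides universal constants, and $\widetilde O(\cdot)$ also hides powers of $\log(nm)$. Superscript $t$ denotes time. We omit the player's index when one player is fixed.

### 2.1 Extensive-Form Games

A player has a set $\Sigma$ of sequences, including the empty sequence $\varnothing$, ordered by ancestry $\preceq$. We identify an information set $j$ with its set of sequences, denote its parent sequence by $\sigma_j$, and write $\sigma\sim s$ when $\sigma$ and $s$ belong to the same information set. The sequence-form polytope is
$$\mathcal Q=\Big\{x\in\mathbb R_{\ge0}^\Sigma:\ x[\varnothing]=1,\ \ \sum_{s\in j}x[s]=x[\sigma_j]\ \text{ for all }j\Big\},$$
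and $\Pi$ is its set of vertices. The vector $x_{\succeq s}$ agrees with $x$ on the sequences $\succeq s$ and is zero elsewhere. The *continuations* from $s$ are $\Pi_s=\{\pi_{\succeq s}:\pi\in\Pi,\ \pi[s]=1\}$.

In each round, player $i$ chooses $x_i\in\mathcal Q_i$ and observes the utility vector
$$\ell_i[s]=\sum_{o:\ \sigma_{i,o}=s}p_c(o)\,u_i(o)\prod_{l\ne i}x_l[\sigma_{l,o}].$$
Here $o$ ranges over leaves, $p_c(o)$ is the chance probability, $u_i(o)\in[-1,1]$ is the payoff, and $\sigma_{l,o}$ is the last sequence of player $l$ before $o$. A player knows only its own polytope, its own feedback, $n$ and $m$.

### 2.2 Trigger Regret and EFCE

A *switch* is a pair $\tau=(\sigma,s)$ with $\sigma\sim s$ (possibly $\sigma=s$), or the pair $(\varnothing,\varnothing)$. There are at most $m^2$ switches. A switch and a continuation $\pi\in\Pi_s$ define the *trigger deviation* $\phi=(\tau,\pi)$:
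$$\phi(x)=x-x_{\succeq\sigma}+x[\sigma]\,\pi .$$
Let $\Psi$ be the set of these maps. It consists of the deviations of [2, 8], together with the constant deviations. Put
$$r^t[\phi]=\langle\ell^t,\phi(x^t)-x^t\rangle,\qquad R^T=\sum_{t\le T}r^t,\qquad \operatorname{Reg}^T=\max_{\phi\in\Psi}R^T[\phi].$$

A distribution over pure profiles is an *$\epsilon$-EFCE* if no trigger deviation gains more than $\epsilon$. The *correlated distribution of play* is the average of the $T$ product distributions that were played. By linearity, $\phi$ gains exactly $R^T[\phi]/T$ against it.

### 2.3 A Norm Adapted to the Tree

For $x\in\mathbb C^\Sigma$, let $\|x\|$ be the least $c$ such that $|x|\le cy$ entrywise for some $y\in\mathcal Q$. For $\xi\in\mathbb C^\Psi$, let $\|\xi\|$ be the least $c$ such that some $y\in\mathcal Q$ satisfies $|\xi[(\sigma,s),\pi]|\le c\,y[\sigma]$ for all deviations. Both are norms, and both dominate $\|\cdot\|_\infty$. The norm of a tuple is the largest norm of its components.

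A *cut* is obtained from $\{\varnothing\}$ by repeatedly replacing a sequence $s$ with the sequences of one information set whose parent is $s$. Every $y\in\mathcal Q$ sums to one on every cut.

**Lemma 2.1.** *(i) $\|x\|=\max_C\sum_{z\in C}|x[z]|$, where $C$ ranges over cuts. (ii) The regret vector $r_i$ is multilinear in $(x_1,\dots,x_n)$, and $\|r_i\|\le2\prod_l\|x_l\|$ for all complex arguments.*

All omitted proofs are in Appendix A.

## 3 Accelerating Phi-Regret Minimization with Analyticity

This section concerns any dynamics whose joint regret vectors obey
$$r^t=F(R^{t-1},r^{t-1}),\qquad R^t=R^{t-1}+r^t,\qquad R^0=r^0=0,\qquad\|r^t\|\le2,$$
in a norm that dominates $\|\cdot\|_\infty$.

**Definition 3.1.** Round $t$ is *$(\rho,e_t)$-stable* if both of the following hold.

- $F$ extends holomorphically to the open ball of radius $\rho$ about $(R^{t-1},r^{t-1})$, and $\|F\|\le6$ there.
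- $\|F(R^{t-1}+\zeta r^t,r^{t-1})-r^t\|\le e_t$ for all complex $\zeta$ with $|\zeta|\le\rho/4$.

**Theorem 3.2.** *Let $h\ge1$ be an integer, and let each round $t\le T$ be $(\rho,e_t)$-stable with $\rho\ge1536h$. Let $\omega_k^t[\phi]$, for $1\le t\le T$ and $k$ in a countable set, be positive weights with*
$$\sum_{k,\phi}\omega_k^t[\phi]\le\overline W,\qquad\Big|\log\frac{\omega_k^{t+1}[\phi]}{\omega_k^t[\phi]}\Big|\le\frac1{48h}.$$
*Then*
$$\sum_{t,k,\phi}\omega_k^t[\phi]\big(r^t[\phi]-r^{t-1}[\phi]\big)^2\le\frac1{16}\sum_{t,k,\phi}\omega_k^t[\phi]\,r^t[\phi]^2+O(\overline W)\Big(h^2+4^{-h}\sum_{t\le T}e_t^2\Big).$$

The left side is the prediction error of an optimistic learner. The first term on the right will be absorbed by the gain from optimism. The factor $4^{-h}$ means that crude polynomial bounds on $e_t$ suffice, so only the radius $\rho$ needs a sharp estimate.

## 4 Nearly Optimal Convergence to EFCE

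### 4.1 Constructing the Regret Minimizer

Fix a player and let $\alpha=\log m/\kappa$. Then $1/(2m)\le\alpha\le1$, and $|\Pi_s|^\alpha\le m$ for every $s$. Fix $\eta\le1/32$ and $K\in\mathbb N\cup\{\infty\}$. The index $k$ runs over the integers from $0$ to $K$. Our guarantee holds for all $T\le4^K$ and does not depend on $K$. Theorem 1.1 is the case $K=\infty$.

Given cumulative regrets $R$ and a prediction $M$, define for $\tau=(\sigma,s)$ and $\pi\in\Pi_s$
$$Z_{\tau,k}=\sum_{\pi'\in\Pi_s}e^{\eta4^{-k}R[\tau,\pi']},\qquad g_k[\tau,\pi]=8^{-k}Z_{\tau,k}^{\alpha-1}e^{\eta4^{-k}R[\tau,\pi]},$$
$$w[\tau,\pi]=\sum_kg_k[\tau,\pi]\,e^{8\eta2^{-k}M[\tau,\pi]}.\tag{1}$$

> **Algorithm.** In round $t$, form $w$ from $(R,M)=(R^{t-1},r^{t-1})$. Play the vector $x^t$ that satisfies $x^t[\varnothing]=1$ and $\sum_\phi w[\phi]\,(\phi(x^t)-x^t)=0$.

Theorem 4.3 shows that this fixed point is unique and lies in $\mathcal Q$. The analysis uses the potential
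$$W(R)=\sum_{\tau,k}2^{-k}Z_{\tau,k}^\alpha>0.$$
Set $\overline W=4m^3$, so that $W(0)\le\overline W/2$. Let $\omega_k^t=2^{-k}g_k$, evaluated at $R^{t-1}$, and let $V^t=\sum_{k,\phi}\omega_k^t[\phi]\,r^t[\phi]^2$.

**Lemma 4.1.** *In every round,*
$$W(R^t)-W(R^{t-1})\le\alpha\eta^2\Big(8\sum_{k,\phi}\omega_k^t[\phi]\big(r^t[\phi]-r^{t-1}[\phi]\big)^2-V^t\Big).$$

Write $g_{\tau,k}=\sum_\pi g_k[\tau,\pi]=8^{-k}Z_{\tau,k}^\alpha$ and $g_\tau=\sum_kg_{\tau,k}$. The next lemma says that a switch with little weight places that weight on slow learning rates.

**Lemma 4.2.** *If $\|R\|_\infty\le2\cdot4^K$, then $\sum_k8^{-k}g_{\tau,k}\le66\,m\,g_\tau^2$ for every $\tau$.*

### 4.2 Complex Stability of the Fixed Points

For weights $w$ on $\Psi$, define
$$w_\tau=\sum_\pi w[\tau,\pi]\,\pi,\qquad\lambda_\tau=\sum_\pi w[\tau,\pi],\qquad\lambda_\sigma=\sum_s\lambda_{(\sigma,s)},\qquad\Lambda_s=\sum_{\sigma\preceq s}\lambda_\sigma,\qquad p_s=\frac{\lambda_s}{\Lambda_s}.$$
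In coordinates, the fixed-point equation is
$$x[\varnothing]=1,\qquad\Lambda_s\,x[s]=\sum_{(\sigma,s'):\ s'\preceq s}x[\sigma]\,w_{(\sigma,s')}[s]\quad(s\in\Sigma).\tag{2}$$

**Theorem 4.3.** *Let $w$ be positive. Then (2) has a unique solution $x$, and $x\in\mathcal Q$. Let $\widetilde w$ be complex weights with $\sum_\pi|\widetilde w[\tau,\pi]-w[\tau,\pi]|\le\epsilon_\sigma\lambda_\tau$ for every $\tau=(\sigma,s)$. Put*
$$E=\max_\sigma\epsilon_\sigma+\max_{z\in\Sigma}\sum_{\varnothing\prec s\preceq z}\Big(\sum_{\sigma\sim s}\epsilon_\sigma p_\sigma+p_s\max_{\sigma\prec s}\epsilon_\sigma\Big).$$
*If $E$ is below a universal constant, then the system (2) for $\widetilde w$ is nonsingular, and its solution satisfies $\|\widetilde x-x\|=O(E)$.*

Each level of the tree is charged in proportion to $p_s$, the relative increase of $\Lambda$ at that level. Along a path, these charges add up to roughly the logarithm of the range of $\Lambda$. The potential bounds that range from above, and Lemma 4.2 discounts its lower end. This removes the dependence on depth.

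**Proposition 4.4.** *Let all players run the algorithm with the same $\eta$. Suppose $t\le4^K$ and $W_i(R_i^{t-1})\le\overline W$ for all $i$. Then round $t$ is $(\rho,e_t)$-stable with*
$$\rho=\frac{c_0}{\eta\sqrt n\log m},\qquad e_t^2=O(nm^3)\sum_iV_i^t,$$
*where $c_0>0$ is universal.*

### 4.3 Completing the Proof

Take $h=\lceil C\log(nm)\rceil$ and $\eta=c/(h\sqrt n\log m)$, with $C$ a large and $c$ a small universal constant. We prove by induction on $T\le4^K$ that $W_i(R_i^T)\le\overline W$ for all $i$.

Assume this at all earlier times. By Proposition 4.4, rounds $1,\dots,T$ are stable with $\rho\ge1536h$. Each player's weights $\omega^t$ sum to at most $\overline W$. Their logarithms change by at most $4\eta\le1/(48h)$ per round. Thus Theorem 3.2 applies.

Write $\mathcal V_i=\sum_{t\le T}V_i^t$ and $\mathcal V=\sum_i\mathcal V_i$. Summing Lemma 4.1 over $t$ gives, for a universal $C_1$,
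$$W_i(R_i^T)+\tfrac12\alpha_i\eta^2\mathcal V_i\le\tfrac12\overline W+C_1\alpha_i\eta^2\,\overline W\big(h^2+4^{-h}nm^3\mathcal V\big).\tag{3}$$
Our parameters ensure $C_1\eta^2h^2\le1/4$ and $32\,C_1n^2m^4\overline W4^{-h}\le1$.

Drop $W_i(R_i^T)$ from (3), divide by $\alpha_i\eta^2$, and sum over $i$. Since $1/\alpha_i\le2m$,
$$\tfrac12\mathcal V\le2nm\overline W/\eta^2+\tfrac14\mathcal V,\qquad\text{so}\qquad\eta^2\mathcal V\le8nm\overline W.$$
Substituting into (3) gives $W_i(R_i^T)\le(\frac12+\frac14+\frac14)\overline W$, which closes the induction.

The terms with $k=0$ in the potential now give $e^{\alpha_i\eta R_i^T[\phi]}\le4m^3$ for every $\phi$. Therefore $\operatorname{Reg}_i^T\le5\kappa_i/\eta$, as claimed.

To be no-regret against arbitrary opponents, a player switches to the algorithm of [8] if its potential ever exceeds $\overline W$. Its regret at that moment is at most $5\kappa_i/\eta+2$, and in self-play the switch never happens. This proves Theorem 1.1. ∎

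**Implementation.** For $T\ge2$ rounds, take $K=\lceil\log_4T\rceil$. Both $R[\tau,\pi]$ and $M[\tau,\pi]$ are affine in $\pi$. Hence $Z_{\tau,k}$ and the $k$-th summand of $w_\tau$ are computed by a constant number of passes over the subtree of $s$, as in [9]. Subtrees of siblings are disjoint, so this takes $O(Km^2)$ operations in total, counting exponentials and logarithms. Solving (2) takes $O(m^3)$ more.

**EFCCE.** In the player's own decision tree, insert a single-action information set before each information set. This at most doubles $m$ and preserves $|\Pi|$. Every coarse trigger deviation of [2] becomes a trigger deviation, so the same bound covers both kinds.

## 5 Lower Bounds

Here *deterministic dynamics* means any rule that maps the players' decision trees, and all players' past utility vectors, to the next profile. The rule may be centralized, may know the horizon, and receives exact feedback.

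We bound external regret from below. We give every player an initial single-action information set, so that constant deviations are trigger deviations in the sense of [2] as well.

**Theorem 5.1.** *Let $m\ge4$ and $n\ge C\log^2m$. For any deterministic dynamics there is an $n$-player game, with at most $m$ sequences per player, in which some player has regret $\Omega(\sqrt n\,m/\log^2(nm))$ at a time $T\le nm$.*

Since $\kappa_i=O(m)$, Theorems 1.1 and 5.1 together give Theorem 1.2. The next result handles few players.

**Theorem 5.2.** *For every $D\ge1$ and any deterministic dynamics, there is a two-player game with $\kappa_i=\Theta(D2^D)$ and $\log m=O(D^2)$ in which some player has regret at least $T/6$ at time $T=2^D-1$.*

In these games the regret is $\Omega(\kappa_i/\log\kappa_i)$, while Theorem 1.1 gives $\kappa_i\operatorname{polylog}\kappa_i$. Both constructions run a search tree over a list of hidden *locks*. The feedback reveals at most one new lock per round, and regret accumulates until the last lock is known.

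## 6 Conclusions

We have shown that trigger regret in self-play can be kept at $\widetilde O(\sqrt n\,\kappa_i)$ forever, and that this is nearly optimal among deterministic dynamics. We do not determine the logarithmic factors, and our lower bounds do not cover randomized dynamics. For a constant number of players, we show that the dependence on $\kappa_i$ is nearly tight, but the worst case as a function of $m$ alone remains open.

## References

[1] I. Anagnostides, C. Daskalakis, G. Farina, M. Fishelson, N. Golowich, T. Sandholm. Near-optimal no-regret learning for correlated equilibria in multi-player general-sum games. arXiv:2111.06008.

[2] I. Anagnostides, G. Farina, C. Kroer, A. Celli, T. Sandholm. Faster no-regret learning dynamics for extensive-form correlated and coarse correlated equilibria. arXiv:2202.05446.

[3] I. Anagnostides, G. Farina, T. Sandholm. Near-optimal Φ-regret learning in extensive-form games. arXiv:2208.09747.

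[4] Y. Bai, C. Jin, S. Mei, Z. Song, T. Yu. Efficient Phi-regret minimization in extensive-form games via online mirror descent. arXiv:2205.15294.

[5] A. Celli, A. Marchesi, G. Farina, N. Gatti. No-regret learning dynamics for extensive-form correlated equilibrium. NeurIPS 2020.

[6] P. Chebotarev, R. Agaev. Forest matrices around the Laplacian matrix. Linear Algebra Appl. 356, 2002.

[7] C. Daskalakis, M. Fishelson, N. Golowich. Near-optimal no-regret learning in general games. arXiv:2108.06924.

[8] G. Farina, A. Celli, A. Marchesi, N. Gatti. Simple uncoupled no-regret learning dynamics for extensive-form correlated equilibrium. J. ACM, 2022.

[9] G. Farina, C.-W. Lee, H. Luo, C. Kroer. Kernelized multiplicative weights for 0/1-polyhedral games. ICML 2022.

[10] V. Gelfreich, A. Vieiro. On exponentially accurate approximation of a near the identity map by an autonomous flow. arXiv:2411.03188.

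[11] G. Gordon, A. Greenwald, C. Marks. No-regret learning in convex games. ICML 2008.

[12] J. Ha. A logarithmic regret bound for optimistic Hedge in general-sum games. arXiv:2609.19677.

[13] J. Ha, H. Luo. Cautiously adaptive optimistic Hedge in general-sum games. arXiv:2611.41020.

[14] W. Koolen, T. van Erven. Second-order quantile methods for experts and combinatorial games. COLT 2015.

[15] Mai. Preprint on constant swap regret, 2026; as reported in [17, Table 1].

[16] A. Nemirovski, D. Yudin. *Problem Complexity and Method Efficiency in Optimization.* Wiley, 1983.

[17] V. Pollatos, A. Marchesi. Breaking the square-root barrier for linear swap regret in polyhedral games. arXiv:2611.33081.

[18] A. Soleymani, G. Piliouras. Multiplicative optimism for constant regret in games. arXiv:2609.21976.

[19] A. Soleymani, G. Piliouras, G. Farina. Faster rates for no-regret learning in general games via cautious optimism. STOC 2025.

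[20] T. Tsuchiya. Minimax optimal regret in matrix games. arXiv:2611.31149.

[21] B. von Stengel, F. Forges. Extensive-form correlated equilibrium: definition and computational complexity. Math. Oper. Res., 2008.

## A Omitted Proofs

### A.1 Proofs from Section 2

**Proof of Lemma 2.1.** (i) Every cut sum is at most $\|x\|$. Conversely, define bottom-up
$$N(s)=\max\Big\{|x[s]|,\ \max_{j:\sigma_j=s}\sum_{s'\in j}N(s')\Big\}.$$
Then $N(\varnothing)$ is the largest cut sum. Working top-down, increase the entries of $N$ until all flow constraints are equalities. The result dominates $|x|$ and lies in $N(\varnothing)\mathcal Q$.

(ii) Multilinearity is immediate, so we may assume $|x_l|\le y_l\in\mathcal Q_l$ for all $l$. Let $\bar\ell$ be player $i$'s utility vector against $y_{-i}$ when every payoff is $1$. Then $|\ell_i|\le\bar\ell$, and $\langle\bar\ell,y\rangle=1$ for all $y\in\mathcal Q_i$. In particular $\langle\bar\ell,\pi\rangle\le1$ for every continuation. The vector $(y_i)_{\succeq\sigma}$ is $y_i[\sigma]$ times a mixture of continuations. Hence $|r_i[(\sigma,s),\pi]|\le2y_i[\sigma]$. ∎

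### A.2 Proofs from Section 3

**Proof of Theorem 3.2.** Let $\nabla$ be the backward difference, and let $d_t=\|r^t-r^{t-1}\|$.

*Step 1: a complex step size.* Fix $t\le T$. For $|\zeta|\le32$, put $u_0=r^t$ and
$$u_k=F\Big(R^{t-1}+\zeta\sum_{l<k}u_l,\ \ r^{t-1}+\zeta(u_{k-1}-r^{t-1})\Big),\qquad1\le k\le2h.$$
By induction $\|u_k\|\le6$, and the arguments stay within $384h\le\rho/4$ of the center. So $u_k$ is holomorphic in $\zeta$. At $\zeta=1$ it equals $r^{t+k}$.

By Cauchy's estimate, $F$ is $(12/\rho)$-Lipschitz on the ball of radius $\rho/2$. Let $U=\max_k\|u_k-r^t\|$. Comparing $u_k$ with $F(R^{t-1}+\zeta kr^t,r^{t-1})$ gives
$$U\le e_t+\frac{2hU+d_t}{4h},\qquad\text{so}\qquad U\le2e_t+d_t.$$
The same comparison at $k=\zeta=1$ gives $d_{t+1}\le e_t+d_t/2$. Since $d_1\le2$, it follows that $\sum_{t\le T}d_t^2\le8+4\sum_{t\le T}e_t^2$.

*Step 2: differences of order $h$.* We claim that the coefficient $u_k^{[p]}$ of $\zeta^p$ in $u_k$ agrees, for $k\ge p$, with a polynomial in $k$ of degree at most $p$. For $p=0$ it is the constant $r^t$.

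Let $1\le q\le p$. The $\zeta^q$-coefficients of the two arguments of $F$ are $\sum_{l<k}u_l^{[q-1]}$ and, up to an additive constant, $u_{k-1}^{[q-1]}$. By induction, both are polynomials of degree at most $q$ for $k\ge q$. By Taylor expansion, $u_k^{[p]}$ is a sum of multilinear forms in such coefficients, with orders adding up to $p$. This proves the claim.

The $h$-th difference of $u_h,\dots,u_{2h}$ therefore vanishes to order $h$ at $\zeta=0$. Its norm is at most $2^h(2e_t+d_t)$ on $|\zeta|\le32$. The Schwarz lemma gives $\|\nabla^hr^{t+2h}\|\le16^{-h}(2e_t+d_t)$. Hence
$$\sum_{2h<t\le T}\|\nabla^hr^t\|^2\le16\cdot256^{-h}\Big(1+\sum_{t\le T}e_t^2\Big).\tag{4}$$

*Step 3: interpolation.* Let $f:\mathbb Z\to\mathbb R$ be nonzero and finitely supported. Let $\nu_t>0$ satisfy $|\log(\nu_{t+1}/\nu_t)|\le\delta:=1/(24h)$, and put $b_k^2=\sum_t\nu_t(\nabla^kf_t)^2>0$. With $g=\nabla^{k-1}f$, summation by parts and Cauchy–Schwarz give
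$$b_k^2=\sum_tg_t\big((\nu_t-\nu_{t+1})\nabla g_t-\nu_{t+1}\nabla^2g_{t+1}\big)\le2\delta\,b_{k-1}b_k+e^{\delta/2}b_{k-1}b_{k+1}.$$
Thus $b_{k+1}/b_k\ge e^{-\delta/2}(b_k/b_{k-1}-2\delta)$. If $b_1>b_0/4$, induction gives $b_k/b_{k-1}\ge\frac14-3\delta(k-1)\ge\frac18$ for all $k\le h$. In either case,
$$b_1^2\le b_0^2/16+64^hb_h^2.\tag{5}$$

*Step 4: the endpoints.* Let $H=300h^2$ and
$$\chi_t=\exp\Big(-\frac{(H-\min\{t,T-t\})_+}{48h}\Big).$$
For each pair $(k,\phi)$, extend $\omega_k^t[\phi]$ constantly outside $[1,T]$. Apply (5) with $\nu_t=\chi_t\omega_k^t[\phi]$, and with $f_t=r^t[\phi]$ on $[1,T]$ and $f_t=0$ elsewhere. Then sum over the pairs.

We have $\chi_t\le1$ always, and $\chi_t<1$ for at most $2H$ times in $[1,T]$. So the left side of the theorem exceeds $\sum b_1^2$ by at most $32H\overline W$.

The times $2h<t\le T$ contribute at most $16\,\overline W4^{-h}(1+\sum_te_t^2)$ to $64^h\sum b_h^2$, by (4). At most $3h$ other times have $\nabla^hf_t\ne0$. At each of them, $|\nabla^hf_t|\le2^{h+1}$ and $\chi_t\le256^{-h}$. Together they contribute at most $12h\overline W$. ∎

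### A.3 Proofs for Section 4.1

**Proof of Lemma 4.1.** Write $r=r^t$ and $M=r^{t-1}$, and suppress the argument $\phi$. Concavity of $Z\mapsto Z^\alpha$, and the bound $e^y\le1+y+y^2$ for $|y|\le1$, give
$$W(R^t)-W(R^{t-1})\le\alpha\eta\sum_{k,\phi}g_k\,(r+\eta4^{-k}r^2).$$
The fixed-point equation implies $\sum_\phi w[\phi]r[\phi]=0$. So the linear term $r$ may be replaced by
$$r\big(1-e^{8\eta2^{-k}M}\big)=-8\eta2^{-k}\vartheta Mr,\qquad\text{for some }\vartheta\in[\tfrac12,2].$$
Finally, $-\vartheta Mr\le\frac\vartheta2\big((r-M)^2-r^2\big)\le(r-M)^2-r^2/4$, and $4^{-k}\le2^{-k}$. ∎

**Proof of Lemma 4.2.** Let $\mu=\alpha\eta\max_\pi R[\tau,\pi]$. Then $|\mu|\le4^K$ and
$$e^{4^{-k}\mu}\le Z_{\tau,k}^\alpha\le m\,e^{4^{-k}\mu}.$$
If $4^{-k}\mu\ge-1$, then $Z_{\tau,k}^\alpha\ge1/e$, so $8^{-k}g_{\tau,k}\le e\,g_{\tau,k}^2$.

Otherwise $k<K$ and $\mu<0$. Then $Z_{\tau,k}^\alpha\le m\,e^{2\cdot4^{-k-1}\mu}\le mZ_{\tau,k+1}^{2\alpha}$, so $8^{-k}g_{\tau,k}\le64m\,g_{\tau,k+1}^2$. Summing over $k$ proves the lemma. ∎

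### A.4 Proofs for Section 4.2

We use the *matrix-forest theorem* [6] in the following form. Let $G$ have zero row sums and off-diagonal entries $G[\sigma,s]$. Consider spanning forests with edges directed toward the roots, and give each the weight $\Lambda^{\#\text{roots}}\prod_{\sigma\to s}G[\sigma,s]$. Then $\det(\Lambda I-G)$ is their total weight. Moreover, $\Lambda\operatorname{adj}(\Lambda I-G)[\sigma,s]$ is the weight of the forests in which the tree containing $\sigma$ has root $s$.

**Proof of Theorem 4.3.** Fix a cut $C$, and let $j_1,\dots,j_N$ be the information sets used to build it, ancestors first. Vectors on $C$ are rows, and matrices carry the induced $\ell_1$ norm. Write $\nu\{s\}=\sum_{z\in C,\,z\succeq s}\nu[z]$. Tildes refer to $\widetilde w$.

Let $j$ be one of these information sets, and put $\Lambda=\Lambda_{\sigma_j}$. On the elements of $C$ below $j$, define
$$Q_j[z,z']=w_{(\sigma,s)}[z']-\lambda_\sigma\mathbf 1\{z=z'\}\qquad(z\succeq\sigma,\ z'\succeq s,\ \sigma,s\in j),$$
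and let $P_j=\Lambda(\Lambda I-Q_j)^{-1}$. The rows of $Q_j$ sum to zero, because each $\pi\in\Pi_s$ sums to one on $C$.

*Step 1: perturbing the rates at $j$, with $\Lambda$ fixed.* Let $G$ be the matrix on $j$ with zero row sums and off-diagonal entries $\lambda_{(\sigma,s)}$. The equation $y(\Lambda I-Q_j)=\Lambda\nu$ implies
$$(y\{s\})_{s\in j}\,(\Lambda I-G)=\Lambda\,(\nu\{s\})_{s\in j},\qquad y[z]=\frac{\Lambda\nu[z]+\sum_{\sigma\in j}y\{\sigma\}\,w_{(\sigma,s)}[z]}{\Lambda+\lambda_s}\quad(z\succeq s).\tag{6}$$
So $\Lambda I-Q_j$ is invertible whenever
$$\mathcal D:=\det(\Lambda I-G)\prod_{s\in j}(\Lambda+\lambda_s)\ne0.$$

Let $\nu$ be a probability vector. By (6) and the matrix-forest theorem, $y[z]=\mathcal N_z/\mathcal D$, where $\mathcal N_z$ is a polynomial with nonnegative coefficients in the variables $w_{(\sigma,s)}[z']$. Conservation of mass gives $\sum_z\mathcal N_z=\mathcal D$. In particular $P_j$ is stochastic, and $P_j[z,z]\ge1-p_s$ for $z\succeq s$.

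Put $w^+=w+|\widetilde w-w|$, entrywise in these variables. Since the coefficients are nonnegative,
$$\sum_z|\mathcal N_z(\widetilde w)-\mathcal N_z(w)|\le\mathcal D(w^+)-\mathcal D(w).\tag{7}$$

The polynomial $\mathcal D$ depends only on the totals $\lambda_{(\sigma,s)}$, and $w^+$ raises each by a factor of at most $1+\epsilon_\sigma$. Deleting the edge out of $\sigma$ shows that forests with such an edge carry at most a fraction $\lambda_\sigma/(\Lambda+\lambda_\sigma)=p_\sigma$ of the determinant. This holds whatever the other rows are. Raising the rows one at a time therefore gives
$$\mathcal D(w^+)\le\mathcal D(w)\prod_{\sigma\in j}(1+\epsilon_\sigma p_\sigma)^2\le e^{2b_j}\mathcal D(w),\qquad b_j:=\sum_{\sigma\in j}\epsilon_\sigma p_\sigma\le E.$$
By (7), for small $E$ the matrix $P_j'=\Lambda(\Lambda I-\widetilde Q_j)^{-1}$ exists, and $\|P_j'-P_j\|=O(b_j)$.

*Step 2: perturbing $\Lambda$.* We have $\widetilde\Lambda=(1+\delta)\Lambda$ with $|\delta|\le\max_{\sigma\preceq\sigma_j}\epsilon_\sigma$. Since $\widetilde\Lambda I-\widetilde Q_j=(\Lambda I-\widetilde Q_j)(I+\delta P_j')$, the matrix $\widetilde P_j$ exists, and
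$$\widetilde P_j-P_j'=\delta P_j'(I-P_j')(I+\delta P_j')^{-1}.$$
Row $z\succeq s$ of $I-P_j$ has $\ell_1$ norm at most $2p_s$. Combining this with Step 1, every $\nu\ge0$ satisfies
$$\|\nu(\widetilde P_j-P_j)\|_1\le O(1)\sum_{s\in j}(\nu P_j)\{s\}\Big(b_j+p_s\max_{\sigma\prec s}\epsilon_\sigma\Big).\tag{8}$$

The system (2) is block triangular, with diagonal blocks $\Lambda I-G$. For a cut containing the sequences of $j$, we have $Q_j=G$. So (2) is nonsingular for both $w$ and $\widetilde w$.

*Step 3: a product formula.* For $s=\varnothing$, or $s$ in one of the sets $j_l$, define $y_s\in\mathbb C^C$ by
$$y_s[z]=\mathbf 1\{z\succeq s\}\,\Lambda_s^{-1}\sum_{(\sigma,s'):\ s'\preceq s}x[\sigma]\,w_{(\sigma,s')}[z].$$
By (2), its entries sum to $x[s]$. For $s\in j$ and $z\succeq s$, the definition gives
$$\Lambda_sy_s[z]=\Lambda\,y_{\sigma_j}[z]+\sum_{\sigma\in j}x[\sigma]\,w_{(\sigma,s)}[z].$$
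This says exactly that $\sum_{s\in j}y_s=y_{\sigma_j}P_j$. Extend each $P_j$ by the identity to all of $C$, and let $q=w_{(\varnothing,\varnothing)}|_C/\lambda_\varnothing$. Then
$$x|_C=q\,P_{j_1}\cdots P_{j_N},$$
and the same formula holds with tildes. Thus $x$ is a probability vector on every cut, which means $x\in\mathcal Q$. Also $\|\widetilde q-q\|_1=O(\epsilon_\varnothing)$.

*Step 4: summing along the tree.* Let $B=\max_l\|\widetilde P_{j_l}\cdots\widetilde P_{j_N}\|$, including the empty product. For a probability vector $\nu$,
$$\nu\big(\widetilde P_{j_l}\cdots\widetilde P_{j_N}-P_{j_l}\cdots P_{j_N}\big)=\sum_{k\ge l}\nu P_{j_l}\cdots P_{j_{k-1}}(\widetilde P_{j_k}-P_{j_k})\widetilde P_{j_{k+1}}\cdots\widetilde P_{j_N}.$$
Apply (8) to each term. The matrices after $P_{j_k}$ preserve the mass below each $s\in j_k$. The total is therefore at most $O(B)$ times an average of the path sums in the definition of $E$, taken under the distribution $\nu P_{j_l}\cdots P_{j_N}$. So it is $O(BE)$.

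It follows that $B\le1+O(BE)$, and so $B\le2$ for small $E$. Hence $\|(\widetilde x-x)|_C\|_1=O(E)$. Lemma 2.1(i) completes the proof. ∎

**Proof of Proposition 4.4.** Fix a player. At the center $(R^{t-1},r^{t-1})$, the optimistic factors in (1) lie in $[\frac12,2]$. Hence $g_\tau\le2\lambda_\tau\le2\Lambda_\sigma$ for $\tau=(\sigma,s)$, and every $\Lambda_\sigma$ is at most $2\overline W$.

*Step 1: one player.* Let $\rho_1=c_1/(\eta\log m)$ for a small constant $c_1$. Perturb $(R,M)$ by a complex pair of norm less than $\rho_1$. For some $y\in\mathcal Q$, both perturbations are bounded by $2\rho_1y[\sigma]$ on the deviations with trigger $\sigma$.

Each ratio $\widetilde Z_{\tau,k}/Z_{\tau,k}$ is close to one, so principal powers extend (1) holomorphically. The $k$-th term of (1) is multiplied by $1+O(\eta\rho_12^{-k}y[\sigma])$.

Let $\theta(u)=\min\{1,(mu)^{1/3}\}$. Jensen's inequality and Lemma 4.2 give
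$$\frac{\sum_k2^{-k}g_{\tau,k}}{g_\tau}\le\min\Big\{1,\Big(\frac{\sum_k8^{-k}g_{\tau,k}}{g_\tau}\Big)^{1/3}\Big\}=O(\theta(\Lambda_\sigma)).$$
So in Theorem 4.3 we may take $\epsilon_\sigma=O(\eta\rho_1)\,y[\sigma]\,\theta(\Lambda_\sigma)$.

Consider the path to a sequence $z$. The siblings off this path have total $y$-mass at most one. On the path, since $\theta(u)/u$ is nonincreasing,
$$\sum_{\varnothing\prec s\preceq z}\theta(\Lambda_s)\frac{\lambda_s}{\Lambda_s}\le\int_0^{2\overline W}\frac{\theta(u)}u\,du=O(\log m).$$
Since $\theta$ is nondecreasing, this also bounds the terms $p_s\max_{\sigma\prec s}\epsilon_\sigma$. Hence $E=O(\eta\rho_1\log m)=O(c_1)$. For small $c_1$, the fixed point is holomorphic on the ball of radius $\rho_1$ and has norm at most $2$ there.

*Step 2: positivity gives the factor $\sqrt n$.* Put $\rho=\rho_1/(9\sqrt n)$. Consider a perturbation $\xi'+\mathrm i\xi''$ of norm less than $\rho$, with $\xi',\xi''$ real. Fix a cut $C$. For $z\in C$ and $|\zeta|\le1$, let $f_z(\zeta)=\sum_la_{z,l}\zeta^l$ be coordinate $z$ of the fixed point at the perturbation $\xi'+\zeta\frac{\rho_1}{2\rho}\xi''$.

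The functions $f_z$ are nonnegative on $[-1,1]$, and $\sum_za_{z,0}=1$. By Cauchy's formula, $\sum_z|a_{z,l}|\le2$ for every $l$. So the numbers $B_z=\sum_{l\ge2}2^{2-l}|a_{z,l}|$ sum to at most $4$.

We now argue as in Glaeser's inequality. Nonnegativity gives $|a_{z,1}|v\le a_{z,0}+B_zv^2$ for $0\le v\le\frac12$. Taking $v^2=a_{z,0}/(B_z+4a_{z,0})$, or $v\to0$ if $a_{z,0}=0$, yields $a_{z,1}^2\le4a_{z,0}(B_z+4a_{z,0})$. Hence for $0\le v\le\frac12$,
$$\sum_z|f_z(\mathrm iv)|\le\sum_z\Big(\sqrt{a_{z,0}^2+a_{z,1}^2v^2}+B_zv^2\Big)\le\sum_z\big(a_{z,0}+(3B_z+8a_{z,0})v^2\big)\le1+20v^2.$$
At $v=2\rho/\rho_1$, this shows that the perturbed fixed point has norm at most $1+1/n$. By Lemma 2.1(ii), $\|F\|\le2(1+1/n)^n<6$ on the joint ball of radius $\rho$.

*Step 3: the bound on $e_t$.* Consider the perturbation $(\zeta r^t,0)$ with $|\zeta|\le\rho/4$. It multiplies the $k$-th term of (1) by $1+O(4^{-k})(|r^t[\tau,\pi]|+\bar r_{\tau,k})$, where $\bar r_{\tau,k}$ is the $g_k[\tau,\cdot]$-weighted mean of $|r^t[\tau,\cdot]|$. By Cauchy–Schwarz and Lemma 4.2,
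$$\sum_\pi|\widetilde w[\tau,\pi]-w[\tau,\pi]|\le O(1)\sum_{k,\pi}4^{-k}g_k[\tau,\pi]\,|r^t[\tau,\pi]|\le O(1)\Big(V^t\sum_k8^{-k}g_{\tau,k}\Big)^{1/2}=O\big(\sqrt{mV^t}\big)\lambda_\tau.$$

Let $\epsilon_\sigma$ be the smaller of this relative bound and the one from Step 1. Then $E$ is still small, and $E\le(2m+1)\max_\sigma\epsilon_\sigma$. Theorem 4.3 gives $\|\widetilde x_i-x_i^t\|=O\big(\sqrt{m^3V_i^t}\big)$.

Changing one player at a time in Lemma 2.1(ii) shows that $F$ moves by at most $6\sum_i\|\widetilde x_i-x_i^t\|$. Cauchy–Schwarz now gives the stated $e_t$. ∎

### A.5 Proofs from Section 5

Exact feedback could reveal hidden parts of a game through events of tiny probability. The following lemma lets us cancel such leaks.

**Lemma A.1.** *Let $X$ be a finite-dimensional random vector whose coordinates have second moments at most $\beta$. Let $\mathcal L$ be a linear map into $\mathbb R^d$. Then some function $Y$ of $X$ satisfies $\mathcal LY=\mathcal LX$ almost surely and $\mathbb E\|Y\|_\infty^2\le d\beta$.*

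**Proof.** Take an $L^2$-orthonormal basis $(\xi_l)$ of the span of the coordinates of $\mathcal LX$. Set $Y=\sum_l\xi_l\,\mathbb E[\xi_lX]$, so that $\mathcal LY=\mathcal LX$. Cauchy–Schwarz and Bessel's inequality give $\|Y\|_\infty^2\le\beta\sum_l\xi_l^2$. ∎

**Proof of Theorem 5.1.** Set
$$D=\lfloor\log_2(m-2)\rfloor,\qquad N=\lfloor n/D\rfloor,\qquad\delta=(nm)^{-10},\qquad\theta=\sqrt{2N\log(1/\delta)}.$$
Let $B$ be the largest odd integer with $\gamma:=N/\sqrt{3B}\ge20\theta$. For large $C$ it exists, and $B=\Theta\big(n/(D\log(nm))\big)$.

*The base game.* Take a complete binary tree with $D$ levels. Each bottom node holds $B$ locks, and every other node holds one. Number the locks $1,\dots,T$ in search-tree order, so that $2^{D-1}B\le T\le nm$. Give lock $k$ an independent uniform vector $v_k\in\{\pm1\}^N$.

Assign a separate group of $N$ players to each level. Any remaining players are dummies. Chance secretly draws a uniform subset $H\subseteq[N]$, and play starts at the root.

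The current node is announced, and the group of its level privately chooses $a\in\{\pm1\}^N$, one bit per player. A lock $k$ at this node *passes* if $\sum_{i\in H}v_k[i]a[i]>\theta$. Above the bottom level, play moves right after a pass and left otherwise.

The *outcome* is the smallest failed lock $k$ on the path, or $T+1$ if none fails. If $k>1$, then lock $k-1$ is on the path and has passed. At an outcome $k\le T$, each member $i\notin H$ of the group holding lock $k$ receives $v_k[i]a[i]$. All other payoffs are zero. Each player has at most $2^D+2\le m$ sequences.

*Hiding the locks.* A *transcript* lists the bottom node and all actions. The *tensor* of a game lists the chance-weighted payoff of each player at each transcript. Utility vectors are linear in the tensor.

Let $U^k$ be the tensor of the base game when the locks after $k$ never pass. It depends only on $v_1,\dots,v_{k+1}$. Put $X^k=U^k-U^{k-1}$. An entry of $X^k$ is zero unless lock $k$ lies on its path. In that case its absolute value is at most $2\Pr_H[\text{lock }k\text{ passes}]$. By Hoeffding's inequality, its second moment over $v_k$ is at most $4\delta$, whatever the other vectors are.

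Run the dynamics, answering in round $t$ according to the tensor
$$\tfrac12\Big(U^0+\sum_{k<t}(X^k-Y^k)\Big),$$
where the $Y^k$ are defined inductively as follows. The profiles $x^1,\dots,x^k$ depend only on $v_1,\dots,v_{k-1}$. Let $\mathcal L_k$ map a tensor to all utility vectors at these profiles. Apply Lemma A.1 to $X^k$ and $\mathcal L_k$, conditionally on all vectors other than $v_k$. This gives $Y^k$, depending only on $v_1,\dots,v_{k+1}$, with
$$\mathcal L_k(X^k-Y^k)=0,\qquad\mathbb E\|Y^k\|_\infty^2\le4\delta\,Tnm.$$
With $Y=\sum_{k\le T}Y^k$, all $T$ answers are therefore exactly those of the single tensor $\frac12(U^T-Y)$.

*Fixing the vectors.* For a node $u$, let $a_u^*$ be the coordinatewise majority of its lock vectors. With positive probability, all three of the following hold.

1. $2^{D-1}\|Y\|_\infty\le10(nm)^{-2}$. This fails with probability at most $0.1$, by Markov's inequality.
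2. Under each $x^t$, the base game has outcome $T+1$ with probability at most $10T\delta$. This fails with probability at most $0.1$, by Hoeffding's and Markov's inequalities, because $x^1,\dots,x^T$ are independent of $v_T$.
3. $\langle v_k,a_u^*\rangle\ge\gamma-\theta$ for every lock $k$ and its node $u$. A sum of $b$ random signs has mean absolute value at least $\sqrt{b/3}$, so $\mathbb E\langle v_k,a_u^*\rangle\ge\gamma$. By Hoeffding's inequality, this fails with probability at most $T\delta$.

Fix such vectors. The final game begins with a hidden fair coin. On heads, the base game is played. On tails, chance picks a uniform bottom node and announces its path regardless of the actions, and the payoffs are $-2^{D-1}Y$. These lie in $[-1,1]$, and the resulting tensor is $\frac12(U^T-Y)$.

*The regret.* Consider, for each player, the deviation that plays its bit of $a_u^*$ at every node $u$. In the base game, a member of $H$ always earns zero, and a nonmember cannot affect the outcome. So, at an outcome $k\le T$ held by node $u$, the gains from all these unilateral deviations sum to
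$$\sum_{i\notin H}v_k[i]\big(a_u^*[i]-a_u[i]\big),$$
where $a_u$ is the action vector that the sampled pure strategies prescribe at $u$.

The pure strategies are independent of $H$. Except with probability $4T\delta$, the sums of $v_k[i]b[i]$ over $H$ and over its complement differ by at most $\theta$, for every lock $k$ and both $b\in\{a_u,a_u^*\}$. On this event, since lock $k$ failed, the total gain is at least $(\gamma/2-\theta)-2\theta\ge\gamma/3$.

The exceptional events, including outcome $T+1$, have probability at most $14T\delta$ and lower the expected total by at most $1$. On tails, the total gain is at least $-1$. So the expected total gain in each round is at least $\gamma/6-1\ge\gamma/10$. Some one of the $DN$ players therefore has regret at least
$$\frac{T\gamma}{10DN}\ge\frac{2^{D-1}\sqrt B}{18D}=\Omega\Big(\frac{\sqrt n\,m}{\log^2(nm)}\Big).\qquad∎$$

**Proof of Theorem 5.2.** Put $\epsilon=1/(10D)$ and $d=400D^28^D$. Arrange locks $1,\dots,T$ in a complete binary search tree. At each announced lock, both players privately choose an action in $[d]$. An information set consists of a lock and the player's own earlier actions. Thus $|\Pi_i|=d^T$ and $\log m=O(D^2)$.

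Each information set $j$ will carry a *key* $f_j:[d]\to\mathbb R$, equal to $1$ at one action and of absolute value at most $\epsilon$ at all others. A pure strategy of player $i$ determines a key value $f_l^i$ at every lock $l$.

*The game.* At lock $l$, give the right edge the weight $f_l^1f_l^2$ and the left edge the weight $1-f_l^1f_l^2$. Chance picks an edge with probability proportional to the absolute value of its weight. The two absolute values sum to at most $1+2\epsilon$.

Number the leaves $1,\dots,T+1$ from left to right. The path to leaf $k$ turns left at lock $k$ and right at lock $k-1$, when these locks exist. Let $\Gamma_k$ be the product of the weights along this path. For fixed pure strategies, $\sum_k\Gamma_k=1$ and $\sum_k|\Gamma_k|\le e^{1/5}$.

For $k\le T$, let $\beta_k^i=(1-f_k^i)/(1-f_k^1f_k^2)$, interpreted as $\frac12$ when both keys equal $1$. Then $0\le\beta_k^i\le1/(1-\epsilon)$ and $1\le\beta_k^1+\beta_k^2\le3$.

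At leaf $k\le T$, pay player $i$ the amount $-\frac12\Gamma_k\beta_k^i$ divided by the chance probability of the path. Pay zero at leaf $T+1$ and on paths of probability zero. All payoffs lie in $[-1,1]$.

*Choosing the keys.* We choose the keys of lock $l$ after seeing $x^l$, when the keys of all smaller locks are already fixed. For each information set $j$ of player $i$ at lock $l$, we require
$$\mathbb E_{x_i^t}\Big[\mathbf 1\{i\text{ plays to }j\}\,f_l^i\prod_{l'\in S}f_{l'}^i\Big]=0\tag{9}$$
for all $t\le l$ and all sets $S$ of locks on a common downward path in the left subtree of $l$, including $S=\emptyset$.

These are at most $8^D$ linear conditions on $f_j$. Let $P$ be the orthogonal projection onto the span of their coefficient vectors. Some standard basis vector $e_b$ has $\|Pe_b\|_2^2\le8^D/d$. Then $f_j=(e_b-Pe_b)/(1-\|Pe_b\|_2^2)$ is a key satisfying (9).

This adaptive choice is consistent with one fixed game. Indeed, $\Gamma_k\beta_k^i$ expands into terms $\pm(1-f_k^i)\prod_{l\in S}f_l^1f_l^2$, where $S$ lies on the path to leaf $k$ and contains $k-1$ if $k>1$. Every member of $S$ that follows $\max S$ on the path lies in the left subtree of $\max S$. So if $\max S\ge t$, then (9) for the opponent shows that the term contributes nothing to $\ell_i^t$. The remaining terms involve only locks $1,\dots,t$, whose keys are fixed by then.

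*The regret.* A player who always chooses the action with key value $1$ earns zero. By (9), $\mathbb E\,\Gamma_{T+1}=0$ in every round $t\le T$. The negative weights $\Gamma_k$ total at most $(e^{1/5}-1)/2$ in absolute value. In each round, the two players' expected losses therefore sum to
$$\tfrac12\,\mathbb E\sum_{k\le T}\Gamma_k(\beta_k^1+\beta_k^2)\ge\tfrac12\big(1-(e^{1/5}-1)\big)\ge\tfrac13.$$
One of the two players has regret at least $T/6$. ∎
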